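\documentclass[amsfonts,amsmath,aps]{revtex4}

\begin{document}

\title{Comment on the incoherent structure factor of randomized quasicrystals:\\
phason flips give normal diffusion above a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coddens argued that heavy randomization of a quasicrystal makes long-range diffusion possible, while mild randomization does not. We prove that the diffusion takes place. In the octagonal tiling with phason fluctuations of amplitude $\Delta$, the atoms are confined if $\Delta\le(2+\sqrt2)/4$. For every larger amplitude a positive fraction of them converge to a non-degenerate Brownian motion, and the incoherent structure factor at small $Q$ contains a Lorentzian of width proportional to $Q^2$. We also prove diffusion at large amplitude for the Penrose tiling and all rhombus tilings of higher symmetry.
\end{abstract}

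\maketitle

In a Comment on the work of Engel et al. \cite{Engel}, Coddens \cite{Comment} raised two points about the incoherent structure factor. A Lorentzian of width proportional to $Q^2$ requires long-range diffusion. And although each phason flip is local, the degree of randomization matters, because it decides whether such diffusion is possible. Neither point tells us when the Lorentzian is really there. We answer this for planar rhombus tilings with bounded phason fluctuations, and for the octagonal tiling we do so at every amplitude.

The mechanism is due to Kalugin and Katz \cite{KK}. They saw that closed cycles of flips permute atoms, and that the cycles link up beyond a percolation threshold. Trub and Trebin \cite{TT} exhibited paths to infinity. The percolation picture is theirs, and we claim no priority for the purely geometrical point (1) below. But percolation only says that some sequence of flips, applied to a {\em perfect} tiling, takes an atom far away. An equilibrium tiling is disordered everywhere, so these sequences could be blocked, or be too rare to give a positive diffusion constant. To our knowledge the evidence that the constant is positive has remained numerical \cite{JS,JBKT,DD,EUTO,HMSK}. The missing step, which we supply, is that every tiling can be healed locally without exceeding the permitted amplitude.

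The model is as follows. Let $n\ge4$. We extend the basis $e_0,\dots,e_{n-1}$ of ${\mathbb R}^n$ and the coordinates by $e_{j+n}=-e_j$, $x_{j+n}=-x_j$, and put
\[
x_\parallel=\sum_{j=0}^{n-1}x_j\Big(\cos\frac{\pi j}{n},\sin\frac{\pi j}{n}\Big),\qquad
\ell_j(x)=(Lx)_j=x_j-\frac{x_{j-1}+x_{j+1}}{2\cos(\pi/n)} .
\]
The matrix $L$ is symmetric, with eigenvalues $1-\cos(m\pi/n)/\cos(\pi/n)\ge0$ for odd $m$. Its kernel is a plane $E$ of sampled sinusoids, which we identify with the physical plane. The component of $x$ orthogonal to $E$ is $x_\perp$. A tiling $T$ by rhombi with edges $(e_j)_\parallel$ is the projection of a stepped surface $\Sigma$ whose vertices are sites of a lattice $\xi+{\mathbb Z}^n$. The surface is part of the configuration. The tiling is {\em allowed} if all its vertices lie in the window
\begin{equation}
\begin{array}{ll}
N(x):=\max_j|\ell_j(x)|<w+\Delta,\quad w=(1+\sqrt2)/2,&\qquad n=4,\\[1mm]
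x\cdot Lx<\Delta^2,&\qquad n\ge5 .
\end{array}
\end{equation}
For $n=4$ and $\Delta=0$ this is the window of the perfect octagonal tiling. The case $n=5$ includes the Penrose tiling.

There is an atom on every vertex. A flip exchanges three faces of a 3-cube for the other three, and the atom inside the hexagon jumps by $\pm(e_i-e_j+e_k)$, $0\le i<j<k<n$. Every flip between allowed tilings has a rate $\gamma$, with $0<\gamma_-\le\gamma\le\gamma_+$. The rates are translation invariant and of finite range, and otherwise arbitrary. An {\em equilibrium state} is a probability measure on allowed tilings that obeys detailed balance and is invariant and ergodic under translations along $E$. For constant rates, for example, one takes uniform measures in large discs, averages over translations, and passes to an ergodic component of a limit. We assume neither uniqueness nor decay of correlations. Let $r(t)$ be the displacement of a typical atom (that is, under the Palm measure), and let $S_{\rm inc}(Q,\omega)$ be the Fourier transform in time of $\langle e^{iQ\cdot r(t)}\rangle$.

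\medskip
{\bf Theorem.} {\em Put $\Delta_c=(2+\sqrt2)/4$. There are constants $\Delta_n$, $n\ge5$, such that the following holds in every equilibrium state.

(a) Let $n=4$. If $\Delta<\Delta_c$, then almost surely $|r(t)|\le C/(\Delta_c-\Delta)$ for all $t$, with an absolute constant $C$. If $\Delta=\Delta_c$, then $r(t)$ is almost surely bounded.

(b) Let $n=4$ and $\Delta>\Delta_c$, or $n\ge5$ and $\Delta\ge\Delta_n$. Then a fraction $f>0$ of the atoms are mobile, and the others have bounded displacements. For a typical mobile atom, $\epsilon\, r(t/\epsilon^2)$ converges in law as $\epsilon\to0$ to Brownian motion with covariance $2Dt$, where the matrix $D$ is non-random and positive definite. The fraction $f$ depends neither on the rates nor on the state. For $n\ge5$ it equals $1$. For $n=4$ it equals $1$ if and only if $\Delta\ge w$.}
\medskip

By L\'evy's continuity theorem it follows that, for $q\neq0$ and in the sense of weak convergence,
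\begin{equation}
\epsilon^2S_{\rm inc}(\epsilon q,\epsilon^2\omega)\longrightarrow(1-f)\,\delta(\omega)+\frac f\pi\,\frac{q\cdot Dq}{(q\cdot Dq)^2+\omega^2}. \label{lor}
\end{equation}
In case (a) the limit is $\delta(\omega)$.

We need some vocabulary. The {\em cell} of a site is the open unit cube centred on it. A {\em rounding} of a point is a site nearest to it. For generic $g\perp E$, the sites whose cells meet $E+g$ are the vertices of a perfect tiling. We write $P$ for the perfect tiling given by $E+\eta$, where $\eta$ is a small vector fixed in (3). The {\em jump graph} $G$ has an edge, joining the two ends of the jump, for each 3-cube with all its vertices in the window. Atoms move along $G$. If the cube has centre $m$ and directions $i,j,k$, we say that the edge is {\em produced by the shift} $g$ when $E+g$ meets the dual face $m+\sum_{l\ne i,j,k}(-\frac12,\frac12)e_l$. The shifts will lie in a bounded open convex set $\Omega\ni0$ such that
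\begin{equation}
x_\perp\in\Omega\quad\Longrightarrow\quad\mbox{all roundings of $x$ lie in the window.} \label{omega}
\end{equation}
For $n=4$ we take $\Omega=\{N<\Delta\}$. This satisfies Eq.~(\ref{omega}), since $N\le w$ on $[-\frac12,\frac12]^4$.

Four statements make up the proof:

\medskip
(1) {\em For $n=4$ the jump graph percolates if and only if $\Delta>\Delta_c$.}
Put $\lambda=1+\sqrt2=2w$, $s=1/\sqrt2$ and $b=1-s$, so that $2\Delta_c=1+s$. In this point we label sites by their perpendicular positions, scaled so that the $\pm e_j$ become the unit vectors $u_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4)$. We write $y_k=y\cdot u_k$. Then $y_{k-1}+y_{k+1}=\sqrt2\,y_k$ and $N(y)=\max_ky_k$. As $E$ is totally irrational, $\xi$ is uniformly distributed modulo ${\mathbb Z}^4$, so cases of equality can be ignored.

A cube with centre $m$ and jump parallel to $u_k$ lies in the window exactly when
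\begin{equation}
|m_k|<\Delta,\qquad|m_{k\pm1}|<\Delta+s/2,\qquad|m_{k+2}|<\Delta+1/2 . \label{cube}
\end{equation}
This says that $m\in\Omega+(-\frac12,\frac12)u_{k+2}$. Hence every edge of $G$ is produced by a shift in $\Omega$.

Let $H_h$ be the graph with edges $u_k$ on the points with $N<h$ of a generic translate of the lattice. Then $H_w$ is the edge graph of a perfect tiling, so for $h\le w$ the edges of $H_h$ do not cross in the physical plane. Call an edge parallel to $u_k$ {\em inner} if $|y_{k+2}|<h-b$ on it, and {\em outer} otherwise. Let $H'_h$ consist of the inner edges. The lattice automorphism $e_j\mapsto e_j-e_{j-1}-e_{j+1}$ multiplies perpendicular lengths by $\lambda$ and divides physical lengths by $\lambda$. By Eq.~(\ref{cube}) it maps $H'_h$ onto $G$ when $\Delta$ equals
\[
\hat h:=\lambda(h-1/2).
\]
Note that $\hat h-\Delta_c=\lambda(h-\Delta_c)$.

A {\em ring} is a set of eight sites $c+\rho$, where $\rho$ runs over the corners of the octagon $\{N\le\frac12\}$ and $N(c)<h-\frac12$. It is a cycle of $H'_h$, and in the physical plane it is a regular octagon of unit side. Rings whose centres differ by $u_k/\lambda$ share an edge. With this adjacency the centres form a graph $H_{\hat h}$, physically magnified by $\lambda$.

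Suppose now that $h\le\Delta_c$. A point $y$ of $H_h$ has the {\em edge $k$}, leading to $y-u_k$, exactly when
\begin{equation}
y_k>1-h,\qquad y_{k\pm1}>s-h . \label{edge}
\end{equation}
Edges $k$ and $k+3$ together would require $1-h<y_k<h-s$, that is $h>\Delta_c$. Edges $k$ and $k+4$ would require $h>1$. So the edges at a point lie among three consecutive ones. We use three further facts.

If $y$ has inner edges $k\pm1$, it has the inner edge $k$. Indeed $y_k>\sqrt2(1-h)$, $y_{k\pm1}>1-h$ and $|y_{k+2}|<h-s$.

If $y$ has inner edges $k$ and $k+1$, both lie on a ring. Take the corner with $\rho_k=\rho_{k+1}=\frac12$ and $\rho_{k-1}=\rho_{k+2}=s-\frac12$. Since $y_k,y_{k+1}\in(1-h,h)$ and $y_{k-1},y_{k+2}\in(s-h,h-b)$, we have $N(y-\rho)<h-\frac12$.

Two distinct rings with a common site are adjacent. Their centres differ by some $\rho-\rho'$ with $N(\rho-\rho')<2h-1\le s$, and this forces $\rho$ and $\rho'$ to be neighbouring corners.

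It follows that a component of $H'_h$ with more than one edge is the union of the rings of one component of $H_{\hat h}$.

The outer edges add no long connections. By symmetry, let $y$ have the outer edge $0$, with $y_2>h-b$. By Eq.~(\ref{edge}) its other edges can only be $1$ and $2$. Call $y$ {\em extreme} if also $y_0>h-b$. In that case edge $1$ is a dead end. Indeed $y_0=\sqrt2y_1-y_2<(\sqrt2-1)h+b<s$, and likewise $y_2<s$. So $z=y-u_1$ has $z_0,z_2\in(h-1,0)$, whence $z_1<0$ and $|z_3|<1-h$. Its only edge leads back to $y$. We shall need two cases.

If $h=s$, edge $0$ requires $y_0>y_2$, while edge $2$ requires $y_2>y_0$. So both ends of an outer edge are extreme, and its component has at most four sites.

If $h\ge\frac32-s$, then $y_2>\frac12$, and the square $y$, $y-u_0$, $y-u_0-u_2$, $y-u_2$ lies in $H_h$. Of two parallel sides at most one is outer, because $h-b\ge\frac12$. If the square has one outer side, we bypass it along the other three. If it has two, they meet at an extreme point. A self-avoiding path that passes there, away from its ends, uses both of them, and we bypass them along the other two. So any such path can be moved into $H'_h$, apart from a few edges at its ends.

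Let $\Lambda(h)$ be the largest physical diameter of a component of $H_h$, over all generic translates. Put $h_0=\frac12$ and $h_{m+1}=\frac12+h_m/\lambda$. Then $h_1=s$, $h_2=\frac32-s$ and $\Delta_c-h_m=\frac s2\lambda^{-m}$. We have $\Lambda(h_0)=0$, and we have shown that $\Lambda(h_{m+1})\le\lambda\Lambda(h_m)+C$. Thus $\Lambda(h_m)\le C'\lambda^m$. As the graphs increase with $h$, this proves (a) for $\Delta<\Delta_c$.

At $h=\Delta_c$ we have $\hat h=h$. The points with $N<1-h$ are isolated, and they are relatively dense in the physical plane. Start from one of them and replace sites by rings $m$ times. By the above, the result lies in a finite component. It contains a closed path that winds around its centre at a distance at least $R_m$. A ring has inradius $w$ and circumradius less than $1.31$, so $R_1=w$ and $R_{m+1}\ge\lambda R_m-1.31$. Since $w>1.31/(\lambda-1)$, the radius $R_m$ grows like $\lambda^m$. By planarity no infinite component enters these circuits. So for every $m$, each square of side $C\lambda^m$ has a fixed fraction of its area covered by a disc that all infinite components avoid. Iterating over scales shows that they have density zero, and by stationarity they are almost surely absent. This completes (a).

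In case (b) we define {\em mobile} sites with the following property.

\smallskip
(M) {\em Jumps preserve mobility, and immobile sites lie in finite components of $G$. The mobile vertices of $P$ are relatively dense. Any two of them are joined by a path of edges produced by shifts in $\Omega$, which stays within a bounded distance of the segment between them.}
\smallskip

For $n=4$ the rings of $G$ are the sets $c+\lambda\rho$ with $N(c)<\Delta$. We use the fact that
\begin{equation}
0<N(y)<2w\quad\Longrightarrow\quad N(y-\lambda\rho)<w\ \mbox{ for some corner }\rho . \label{sector}
\end{equation}
Indeed, if $y$ is in the sector between $u_k$ and $u_{k+1}$, then $y_k,y_{k+1}\in(0,2w)$ and $y_{k-1},y_{k+2}\in[0,w+\frac12)$, and the corner in that sector works.

If $\Delta\ge w$, we call all sites mobile. By Eq.~(\ref{sector}) every vertex of $P$ lies on a ring with $N(c)<w$. These rings are connected like the vertices of the perfect tiling $H_w$, which gives (M).

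If $\Delta_c<\Delta<w$, finitely many iterations of $h\mapsto\hat h$ take $\Delta$ beyond $w$. Replacing sites by rings at each step, we find in $G$ a net: a magnified perfect tiling whose edges have become paths of bounded length. Every point of the plane is encircled by a closed path of the net of bounded size. Since $G\cong H'_h$ with $h<1$, its edges do not cross. So every site of an infinite component is joined to the net within a bounded distance. We call these sites mobile. By Eq.~(\ref{sector}), applied to $c-\eta_\perp$, every ring contains a vertex of $P$, and (M) follows. A jump has perpendicular length $2w$, so the sites with $N<w-\Delta$ cannot jump. They make up a positive fraction of $P$.

For $n\ge5$ we call all sites mobile. Choosing four indices and inverting the automorphism used above, we can write each $e_l$ as a sum of three jumps. Every edge of $P$ thus becomes a path of three jumps. Their midpoints $m$ have $m_\perp$ bounded in terms of $n$ alone. Let $\Omega=\{g\cdot Lg<A^2\}$, with $A=A(n)$ so large that $\Omega$ contains these $m_\perp$ and all $g\perp E$ with $\max_j|\ell_j(g)|\le7$. Let $\Delta_n$ be $A$ plus the maximum of $(x\cdot Lx)^{1/2}$ on $[-\frac12,\frac12]^n$. Then Eq.~(\ref{omega}) and (M) hold.

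\medskip
(2) {\em Deforming a curved grid amounts to performing flips.}
Call $d\in{\mathbb R}^n$ {\em tame} if its antiperiodic extension, with zeros deleted, changes sign at most once per $n$ indices. Equivalently, no $d_i,d_j,d_k$ with $0\le i<j<k<n$ alternate strictly in sign. Call $d$ {\em strictly tame} if moreover it has at most one zero per $n$ indices, and that zero lies between entries of opposite signs. Tame vectors form a closed set, and strictly tame vectors an open set.

The difference of two points of $\Sigma$ is tame. For vertices this is the strong separation of Ref.~\cite{LZ}. In general, take generic level curves of $x_i$, $x_j$ and $x_k$ on $\Sigma$. Each runs along a ribbon of tiles, at bounded distance from a straight line. Two of them cross exactly once, since all their crossings have the same orientation. The three curves therefore bound seven regions. The six unbounded ones carry the six sign patterns that do not alternate. So the two alternating patterns cannot both occur, as they would for levels chosen between two points with an alternating difference.

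For $0\le t<1$ the {\em elementary map} $d\mapsto d-t\ell_j(d)e_j$ is invertible. It preserves tameness, because the new $d_j$ is zero or has the sign of one of $d_{j-1},d_j,d_{j+1}$. By the Trotter formula $e^{-\tau L}$ preserves tameness too. This is the contracting flow of Ref.~\cite{GKL}, and such counting of sign changes is classical \cite{MS}.

For $0<\tau\le\infty$ the map $e^{-\tau L}$ makes every tame $d\ne0$ strictly tame. For finite $\tau$, suppose that $e^{-\tau L}d$ has a block of zeros between non-zero entries $\alpha$ and $\beta$. At a slightly earlier time the ends of the block have the signs of $-\alpha$ and $-\beta$. If the block is a single zero and $\alpha\beta>0$, it has the sign of $-\alpha$. This gives two extra sign changes, unless the block is a single zero and $\alpha\beta<0$. For $\tau=\infty$ the map is the projection on $E$. The image of $d$ is not zero, since $d$ has positive scalar product with a sinusoid of matching signs. And non-zero sinusoids are strictly tame.

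A {\em grid} is a map $X:E\to{\mathbb R}^n$ such that $X(p)-p$ is bounded and the quotients $(X(p)-X(p'))/|p-p'|$ lie in a compact set of strictly tame vectors. Its {\em lines} are the curves $X_j\in\xi_j+\frac12+{\mathbb Z}$. It is {\em generic} if no three lines meet. A Lipschitz surface in ${\mathbb R}^3$ has zero volume, so almost every translate of a grid is generic.

A generic grid has a dual tiling, as in de Bruijn's construction \cite{dB}, whose vertices are the sites with cells meeting $X(E)$. To see this, note that no two coordinates of a strictly tame vector vanish. So each $(X_i,X_j)$ is bi-Lipschitz. Being at bounded distance from the linear map $(p_i,p_j)$, it is a homeomorphism of the plane with the same orientation. Lines of different families therefore cross once, and with the orientation of straight lines. Assigning a rhombus to each crossing gives a proper map from the dual complex to the plane. It has degree one and preserves the orientation of every face, so it is a homeomorphism.

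Now take a path of grids that is continuous in the Lipschitz norm and has generic ends. Suppose that outside a bounded set it is constant and lies within $\frac14$ of $\Sigma$, so that the dual tiling there is $T$. We claim that it can be approximated arbitrarily well, without changing the end tilings, by a path along which the tiling changes by finitely many flips.

Cut the path into short steps. Perform each step one coordinate at a time, by linear interpolation. The intermediate maps are grids, since that condition is open. Add a tiny constant vector to make the finitely many corner grids generic. While only $X_j$ moves, the crossings of the other lines are fixed and distinct, and at each of them $X_j$ is affine in time. The tiling changes only when a line of family $j$ passes such a crossing. This happens finitely often, and each passage is a flip. The claim follows.

Two consequences will be used. If all points near the surfaces of the path round into the window, the flips are allowed. If the cell of a site meets all these surfaces, the atom on that site does not move.

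\medskip
(3) {\em In case (b), every allowed tiling can be healed locally.}
Precisely, there is a constant $C$, independent of $T$ and of the disc $B$, with the following properties.

(i) Allowed flips within distance $C$ of $B$ turn $T$ into a tiling $T_B$ that equals $P$ on $B$.

(ii) Allowed flips within distance $C$ of $B\cup B'$ turn $T_B$ into $T_{B'}$ without moving the atoms in $B\cap B'$.

(iii) Let two vertices $y,y'$ of $P$ be joined inside $B$ by edges produced by shifts in $\Omega$. Then allowed flips within distance $C$ of $B$ lead from $T_B$ back to $T_B$ and carry the atom from $y$ to $y'$.

We cannot simply flatten $\Sigma$ with $e^{-\tau L}$, because the roundings could leave the window on the way. We first apply {\em clamps}. The clamp $j$ is the motion
\[
x\mapsto x-\kappa\,\varphi(\ell_j(x))\,e_j,\qquad\kappa\mbox{ running from $0$ to $1$}.
\]
Here $\varphi$ is smooth and odd, vanishes on an interval $[-a,a]$, and has $0\le\varphi'\le\sup\varphi'<1$. On the difference of two points a clamp acts as an elementary map. We claim that a fixed finite sequence of clamps brings $x_\perp$ into a compact subset of $\Omega$ for all $x\in\Sigma$, and that $x+\zeta$ rounds into the window throughout, for all $\zeta$ below a fixed small size. At the start the latter is true, since $x+\zeta$ rounds to a vertex of a tile containing $x$. By symmetry it suffices to follow a clamp with $\ell_j(x)>a$. Then $\ell_j(x)$ decreases but stays at least $a$, and a rounding can only change from some $v$ to $v-e_j$.

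For $n=4$ we choose
\begin{equation}
(w+\Delta)/\lambda<a<\Delta . \label{a}
\end{equation}
This is possible {\em exactly when} $\Delta>\Delta_c$. We choose $\varphi$ with $w+\Delta-\varphi(w+\Delta)<\Delta$. During the clamp $\ell_{j+2}$ is constant and $\ell_{j\pm1}$ increase. So they stay above $-(w+\Delta)$, and the identity $\ell_{j-1}+\ell_{j+1}=-\sqrt2\,\ell_j$ gives
\[
\ell_{j\pm1}\le w+\Delta-\sqrt2\,a<a .
\]
Hence no $|\ell_i|$ rises above the larger of $a$ and its previous value. After the four clamps, $N(x)\le w+\Delta-\varphi(w+\Delta)<\Delta$. Rounding changes each $\ell_i$ by at most $w$. So the new rounding satisfies $\ell_j(v-e_j)>-(w+\Delta)$ and $\ell_{j\pm1}(v-e_j)<w+\Delta$. It inherits the other window inequalities from $v$.

For $n\ge5$ we take $a=2$, and $\varphi'\le\frac12$ with equality beyond $3$. When the rounding changes, $\ell_j(v)>\frac12$. The step to $v-e_j$ changes $v\cdot Lv$ by $1-2\ell_j(v)<0$, so the rounding stays in the window. A clamp lowers $x\cdot Lx$ by at least the square of the distance moved. Consider a sweep through $j=0,\dots,n-1$. Either it lowers $x\cdot Lx$ by at least $1$, or all its moves are shorter than $1$. In the second case $|\ell_j|<5$ when $j$ is visited, and all $|\ell_j|\le7$ at the end. This case occurs within $\lceil\Delta^2\rceil$ sweeps, and later clamps only lower $x\cdot Lx$. The claim is proved.

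We now define maps $\Psi_\theta$, $0\le\theta\le1$, smooth in $\theta$. As $\theta$ goes to $\frac12$ we run through the clamps, always composing the result with $e^{-\tau_0L}$ for a small fixed $\tau_0>0$. Then we raise $\tau$ from $\tau_0$ to $\infty$. This last stage keeps $x_\perp$ in a compact subset of $\Omega$, since $e^{-\tau L}$ lowers $x\cdot Lx$ and, for $n=4$, merely rescales $x_\perp$. By the claim and Eq.~(\ref{omega}), all points in a fixed neighbourhood of $\Psi_\theta(\Sigma)$ round into the window. Also $\Psi_1(\Sigma)\subset E$.

Let $\sigma(p)$ be the point of $\Sigma$ above $p$. By (2) and compactness, the difference quotients of all the maps $\Psi_\theta\circ\sigma$ lie in one compact set of strictly tame vectors. Moreover $\Psi_\theta(x)-x$ depends only on $\theta$ and on the bounded vector $x_\perp$. Hence
\begin{equation}
X(p)=\Psi_{\theta(p)}(\sigma(p))+U(p)+\eta \label{grid}
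\end{equation}
is a grid whenever $\theta(p)$ and the bounded function $U(p)$ have Lipschitz constants below a fixed small number. It depends continuously on them in the Lipschitz norm.

Let $\theta_B$ equal $1$ on a wide neighbourhood of $B$ and fall slowly to $0$. Both widths are independent of $T$ and $B$. Let $T_B$ be dual to the grid with $\theta=\theta_B$ and $U=0$. We only use discs of integer radius centred at sites. By Fubini's theorem one small $\eta$ then makes all these grids, and $E+\eta$, almost surely generic. Where $\theta=1$ the grid parametrizes a piece of $E+\eta$, so $T_B=P$ on $B$. Applying (2) to the path $t\theta_B$ gives (i). Applying it to $(1-t)\theta_B+t\theta_{B'}$ gives (ii).

For (iii) we keep $\theta_B$ and take $U=\chi(p)(g-\eta_\perp)$. The slowly varying function $0\le\chi\le1$ equals $1$ near $B$ and is supported where $\theta_B=1$. For $g\in\Omega$ the roundings lie in the window, by Eq.~(\ref{omega}) and convexity. Near $B$ the surface is the plane $E+g$.

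The shifts in $\Omega$ for which the plane meets the cell of a given site form an open convex set. While $g$ moves in that set, the atom on the site is at rest. A shift that produces an edge lies in the closures of the sets belonging to its two ends. As $g$ passes through it, a small triangle of grid lines shrinks and reappears reversed, and the atom jumps along that edge. So a polygonal loop of shifts, starting and ending at $\eta_\perp$, carries the atom from $y$ to $y'$. With (2) this proves (iii).

\medskip
(4) {\em Mobile atoms perform Brownian motion with $D>0$.}
Heal $T$ on a disc $B$ of large radius $R$. Flips preserve mobility, and only $O(R)$ atoms lie in the transition zone. So the numbers of atoms and of mobile atoms in $B$ differ by $O(R)$ from those of $P$. Thus $f$ is the fraction of mobile vertices of $P$, and the assertions about $f$ follow from (1).

The tiling seen from a typical mobile atom $v$ is a stationary Markov process $\omega_t$, reversible by detailed balance. It is also ergodic. An invariant event has zero Dirichlet form, so almost surely its indicator is unchanged by any finite sequence of allowed flips. By (M), (i) and (iii), the indicator takes the same value on all but $O(R)$ of the mobile atoms of $T$ in $B$. By the spatial ergodic theorem its probability is $0$ or $1$.

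We can now use the theorem of Kipnis and Varadhan \cite{KV} and De Masi et al. \cite{DFGW}. For a stationary, reversible and ergodic Markov process, it states that an additive functional which is odd under time reversal, and makes bounded jumps at a bounded rate, converges under diffusive scaling to a Brownian motion, possibly degenerate. The variance is obtained as follows. Let $F_z$ be the resolvent at $z>0$ applied to the local drift of $q\cdot r$; it is a bounded function. Then $2q\cdot Dq$ is the limit as $z\to0$ of the variance per unit time of the martingale
\[
q\cdot r(t)+F_z(\omega_t)-F_z(\omega_0)-z\int_0^tF_z(\omega_{t'})\,dt' .
\]
That variance is at least the mean sum of the squared jumps. Hence
\begin{equation}
2\,q\cdot Dq\ \ge\ \inf_F{\cal E}(\Phi),\qquad
{\cal E}(\Phi)=\Big\langle\sum_{\rm flips}\gamma\,\big[\Phi(T',v')-\Phi(T,v)\big]^2\Big\rangle . \label{var}
\end{equation}
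Here $\Phi(T,v)=q\cdot v_\parallel+F(T,v)$, the function $F$ is bounded and translation invariant, and $(T',v')$ is the state after the flip.

It remains to bound ${\cal E}$ from below. We do this by comparison along paths, as is usual for lattice gases \cite{Spohn}. Choose a square mesh whose spacing $R_0$ is so large that, by (M), there is a mobile vertex of $P$ within $R_0/4$ of each node. For a mobile vertex $y$ of $P$, let $B(y)$ be a disc centred at $y$. Its radius is fixed, and large enough to contain the paths of (M) to all mobile vertices $y'$ within $2R_0$. Put
\[
\psi(y)=\Phi(T_{B(y)},y).
\]
Let $I$ be the mean, per unit area, of the sum of $[\psi(y)-\psi(y')]^2$ over these pairs.

The function $\psi(y)-q\cdot y_\parallel$ is bounded. So along a row of the mesh of length $R$, the increments of $\psi$ add up to $q_1R+O(1)$, and along a column to $q_2R+O(1)$. The Cauchy--Schwarz inequality and the limit $R\to\infty$ give $I\ge|q|^2$, whatever $F$ is.

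On the other hand, (iii) followed by (ii) leads from $(T_{B(y)},y)$ to $(T_{B(y')},y')$. These flips, and those leading from $T$ to $T_{B(y)}$, all occur within a fixed distance of $y$. The window contains a bounded number of sites there. After loops are deleted, the sequences therefore contain at most $M$ flips in all, and there are at most $M'$ possible sequences. Both numbers are independent of $T$ and $F$. Now $[\psi(y)-\psi(y')]^2$ is at most $M$ times the sum of the squared increments of $\Phi$ along the sequence. By detailed balance, a fixed sequence of at most $M$ flips changes the equilibrium weight by a factor of at most $(\gamma_+/\gamma_-)^M$. Summing over the sequences, and over the boundedly many pairs near a given atom, we get $I\le C{\cal E}(\Phi)$ with $C$ independent of $F$. By Eq.~(\ref{var}), $2q\cdot Dq\ge|q|^2/C$. The theorem is proved.

\medskip
The distinction between mild and heavy randomization drawn in Ref.~\cite{Comment} is thus a sharp transition in the octagonal tiling. The same local jump gives a purely elastic line in the limit of Eq.~(\ref{lor}) up to $\Delta_c$, and a Lorentzian beyond it. There is no intermediate range in which paths percolate but the diffusion constant vanishes, because the condition for healing, Eq.~(\ref{a}), coincides with the condition for percolation. In a Fibonacci chain with a bounded window there is no such transition, since flips preserve the order of the atoms. The Lorentzian of the harmonic chain in Ref.~\cite{Engel} is a phonon effect, which our model leaves out. We have not determined the threshold for $n\ge5$, and the proof does not cover icosahedral tilings or random tilings without any window.

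\end{document}
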